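# With Finite Channel Diversity, Linear Multi-Antenna Coded Caching Has $K\gamma+\Theta(K^{1-1/\delta})$ Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station with $L$ antennas serves $K$ users, each caching a fraction $\gamma$ of a library. One-shot linear precoding achieves $K\gamma+L$ degrees of freedom (DoF). Asymptotic interference alignment multiplies $K\gamma$ by a constant factor, but needs an unbounded number of channel realizations. We determine what linear schemes can do with $B$ realizations, each usable for arbitrarily many slots. Let $\delta=B(L-1)$. For fixed $L\ge2$, $B$ and $\gamma\in(0,1)$, the optimal DoF over all linear schemes with uncoded placement is $K\gamma+\Theta(K^{1-1/\delta})$. The scheme resembles vector coded caching: each clique carries a vector, whose precoder loses rank at the users outside the clique. The converse shows that every linear scheme produces a determinant with many zeros at the users' channels. It follows that a multiplicative gain requires $\delta=\Omega(\log K)$, and that two antennas with $\lceil\log_2K\rceil$ realizations already add $\Omega(K/\log^2K)$ DoF.

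**Index Terms.** Coded caching, linear precoding, channel diversity, interference alignment, degrees of freedom.

## I. Introduction

Coded caching turns receiver memory into multicasting opportunities. In the scheme of Maddah-Ali and Niesen [1], each piece of a file is cached by $t=K\gamma$ users. One transmission then serves a clique of $t+1$ users, each of which subtracts the pieces meant for the others.

With $L$ transmit antennas, the clique's message can be nulled at $L-1$ further users, which gives $\min\{K,t+L\}$ DoF [2], [3]. This is optimal among *one-shot* linear schemes with uncoded placement, where each packet is decoded from a single slot [4]. Recent multi-antenna constructions continue to work in this class [5], [6].

Coding across slots can do much better. Using the asymptotic alignment of [7], the works [8], [9] showed that antennas can multiply the caching gain. In our notation, the scheme of [8] achieves
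$$\frac{KL(t+1)}{K+(L-1)(t+1)},$$
which for fixed $\gamma$ and $L\ge 2$ exceeds $t$ by $\Theta(K)$. This value is reached only as the *channel diversity*, meaning the number of independent channel realizations, tends to infinity.

A real system has a limited number $B$ of realizations, for instance its independently fading subbands. How much of the gap between $t+L$ and $t+\Theta(K)$ can linear schemes then recover? For the interference channel, the corresponding question was answered for three users by Bresler and Tse [10], while for more users the bounds of Li and Özgür [11] leave a gap. For caching, we know of no published linear scheme that exceeds $t+L$ for large $K$ and bounded $B$, and of no converse that depends on $B$.

Our scheme resembles vector coded caching, introduced by Lampiris and Elia [12] and developed for finite SNR by Zhao, Bazco-Nogueras and Elia [13]. It applies the clique structure to precoded vectors, and collapses several such vectors into one transmission. The caches separate the members of a clique, the precoder acts inside each vector, and the two gains multiply. In [12], [13], the entries of a vector go to different users that share a cache state. We have a similar division of labor, but give the whole vector to one user and spread it over slots. A scalar is either nulled at a receiver or not, whereas a vector can be *partly* nulled. We will see that this can be arranged at far more than $L-1$ receivers.

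### Structure of Paper and Current Contributions

Section II presents the model and the scheme. Section III derives the DoF of the scheme (Theorem 1) and a converse for all linear schemes with uncoded placement (Theorem 2). Section IV tunes the scheme and obtains the main result (Theorem 3): with $\delta=B(L-1)$, for almost every channel,
$$t+\frac{\min\{t,K-t\}^{1-1/\delta}}{2B\delta}\;\le\;\mathrm{DoF}^\star\;\le\;t+1+2K^{1-1/\delta}.\tag{1}$$
Section V gives numerical values, and Section VI discusses what remains open. The longer proofs are in the appendices.

Several ingredients are borrowed. Superposing all cliques while shrinking each at its unintended users is the architecture of [8]. Multi-slot precoders that lose rank at unintended receivers appear in work on the compound broadcast channel [14]. Lemma 1 is classical in the theory of generalized Clifford algebras [15], [16]. The converse uses the multiplicity Schwartz–Zippel lemma [17] and the averaging over demands of [18], [19].

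*Notations:* We write $[n]=\{1,\dots,n\}$. A matrix is *affine* in $\mathbf z$ if its entries are polynomials of degree at most one. The corank of a square matrix is the dimension of its kernel. For a nonzero polynomial $g$, $\operatorname{mult}(g,\mathbf z)$ is its order of vanishing at $\mathbf z$.

## II. System Model and Problem Description

### A. System Model

A base station with $L\ge2$ antennas serves $K$ single-antenna users over $B$ bands. User $k$ has channel $\mathbf h_{k,b}\in\mathbb C^L$ on band $b$. The channels are drawn once from a distribution with a joint density, such as Rayleigh fading. They then stay fixed and are known to all nodes.

Each user divides its output on band $b$ by the first entry of $\mathbf h_{k,b}$, so that its channel becomes $(1,\mathbf z_{k,b})$ with $\mathbf z_{k,b}\in\mathbb C^{L-1}$. User $k$ is thus described by a point
$$\mathbf z_k=(\mathbf z_{k,1},\dots,\mathbf z_{k,B})\in\mathbb C^\delta,\qquad \delta=B(L-1),$$
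and these $K$ points have a joint density. If slot $\tau$ lies in band $b$ and $\mathbf x(\tau)\in\mathbb C^L$ is sent, the noiseless output of user $k$ is
$$y_k(\tau)=(1,\mathbf z_{k,b})\,\mathbf x(\tau).\tag{2}$$

The library has $N\ge K$ files $W_1,\dots,W_N$, each consisting of $F$ packets, which we model as complex symbols. Before the demands are known, each user caches at most $\gamma NF$ packets without coding. We assume $t=K\gamma\in\{1,\dots,K-1\}$. User $k$ then requests $W_{d_k}$.

**Definition 1** *(Linear scheme).* A linear scheme of length $n$ uses $n/B$ slots in each band. For every demand vector, each $\mathbf x(\tau)$ is a complex-linear function of the library packets. Every packet of $W_{d_k}$ must be a complex-linear function of $y_k(1),\dots,y_k(n)$ and of the packets cached by user $k$. The placement, precoders and decoders may all depend on the channels.

**Definition 2** *(Linear DoF).* The DoF of such a scheme is $K(1-\gamma)F/n$. We let $\mathrm{DoF}^\star$ be its supremum over all linear schemes and all $F$ and $n$.

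This is the usual high-SNR measure. The decoders amplify the noise by a factor that does not depend on the SNR, so each packet can carry $\log\mathrm{SNR}-O(1)$ nats.

### B. Signal-Level Coded Caching

The scheme has two integer parameters, $m$ and $D$, which satisfy
$$0\le m\le K-t-1,\qquad D\ge1,\qquad m<J\triangleq\binom{\delta+D}{D}.\tag{3}$$
Here $J$ is the dimension of the space of polynomials of degree at most $D$ on $\mathbb C^\delta$. We set $\rho=BD^J$.

*1) Placement Phase:* As in [1], each file is split into subfiles indexed by the $t$-subsets $\mathcal T\subseteq[K]$, and user $k$ caches those with $k\in\mathcal T$. Each subfile consists of $\binom{K-t-1}{m}$ vectors of $B\rho$ packets.

*2) Delivery Phase:* There is one stage for each set $\mathcal K$ of $t+1+m$ active users. For $k\notin\mathcal T$, exactly $\binom{K-t-1}{m}$ stages have $\mathcal K\supseteq\mathcal T\cup\{k\}$. Each of them delivers to user $k$ a different vector of subfile $\mathcal T$ of its file. Within a stage, we call this vector $\mathbf w_{k,\mathcal T}$.

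Fix a stage. Every clique $\Psi\subseteq\mathcal K$ with $|\Psi|=t+1$ has the message
$$\mathbf s_\Psi=\sum_{k\in\Psi}\mathbf w_{k,\Psi\setminus\{k\}}\in\mathbb C^{B\rho}.\tag{4}$$
A user $k\in\Psi$ has cached all summands except its own, so it suffices that it learn $\mathbf s_\Psi$.

### C. Precoding Across Antennas and Bands

The precoders come from the following classical fact, for which Appendix I gives a proof.

**Lemma 1** ([15], [16]). *For every polynomial $f$ of degree at most $D$ on $\mathbb C^\delta$, there is an affine $D^J\times D^J$ matrix $\mathbf A(\mathbf z)$ with $\mathbf A(\mathbf z)^D=f(\mathbf z)\mathbf I$.*

**Lemma 2.** *Almost surely, every clique $\Psi\subseteq\mathcal K$ has an affine $\rho\times\rho$ matrix $\mathbf A_\Psi(\mathbf z)$ such that $\mathbf A_\Psi(\mathbf z_k)$ is invertible for $k\in\Psi$ and has corank at least $\rho/D$ for $k\in\mathcal K\setminus\Psi$.*

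*Proof.* Evaluate $m+1\le J$ distinct monomials of degree at most $D$ at $m+1$ of the points. The resulting determinant is a nonzero polynomial in those points, because its expansion consists of distinct monomials. Hence, almost surely, polynomials of degree at most $D$ can take arbitrary values at any $m+1$ of the points.

Consider the space of such polynomials that vanish at the $m$ points of $\mathcal K\setminus\Psi$. For each $k\in\Psi$, those that also vanish at $\mathbf z_k$ form a proper subspace. Choose $f$ outside these finitely many subspaces, apply Lemma 1, and set $\mathbf A_\Psi=\mathbf A\otimes\mathbf I_B$.

Where $f\neq0$, this matrix is invertible. Where $f=0$, its $D$-th power vanishes, so all its Jordan blocks are nilpotent and of size at most $D$. There are therefore at least $\rho/D$ of them. ∎

We split $\mathbf A_\Psi$ across bands and antennas. Writing $z_{b,2},\dots,z_{b,L}$ for the coordinates of $\mathbf z$ that belong to band $b$, we have
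$$\mathbf A_\Psi(\mathbf z)=\sum_{b=1}^B\mathbf A_{\Psi,b}(\mathbf z),\qquad \mathbf A_{\Psi,b}(\mathbf z)=\mathbf A_{\Psi,b,1}+\sum_{l=2}^Lz_{b,l}\,\mathbf A_{\Psi,b,l},$$
where the constant term is divided among the bands arbitrarily.

Cut $\mathbf s_\Psi$ into $\mathbf s_{\Psi,0},\dots,\mathbf s_{\Psi,B-1}\in\mathbb C^\rho$, and define $\mathbf s_{\Psi,B}=-\sum_{b=1}^{B-1}\mathbf s_{\Psi,b}$, which is zero if $B=1$. The precoded vectors for band $b$ are
$$\mathbf u_{\Psi,b,1}=\mathbf A_{\Psi,b,1}\mathbf s_{\Psi,0}+\mathbf s_{\Psi,b},\qquad \mathbf u_{\Psi,b,l}=\mathbf A_{\Psi,b,l}\mathbf s_{\Psi,0}\quad(l\ge2).$$
Finally, we collapse all cliques of the stage into one transmission. Over $n_0$ slots of band $b$, antenna $l$ sends
$$\mathbf x_{b,l}=\sum_{\Psi\subseteq\mathcal K}\mathbf R_{\Psi,b}\,\mathbf u_{\Psi,b,l}\in\mathbb C^{n_0}.\tag{5}$$
The length $n_0$ and the $n_0\times\rho$ matrices $\mathbf R_{\Psi,b}$ are chosen in the next section.

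## III. Analysis of the Achievable DoF and of the Converse

### A. Achievable DoF

**Theorem 1.** *Almost surely, for all $m$ and $D$ satisfying (3),*
$$\mathrm{DoF}^\star\;\ge\;(t+1)\left(1-\frac{m}{BD\,(t+1+m)}\right)^{-1}.\tag{6}$$

*Proof.* Fix a stage and a user $k\in\mathcal K$. By (2) and (5), its output on band $b$ is $\sum_\Psi\mathbf R_{\Psi,b}\mathbf o_{\Psi,b}$, where
$$\mathbf o_{\Psi,b}=\mathbf A_{\Psi,b}(\mathbf z_k)\,\mathbf s_{\Psi,0}+\mathbf s_{\Psi,b},\qquad\text{so that}\qquad\sum_{b=1}^B\mathbf o_{\Psi,b}=\mathbf A_\Psi(\mathbf z_k)\,\mathbf s_{\Psi,0}.\tag{7}$$
Let $S=\rho\binom{t+1+m}{t+1}$. Stack the vectors $\mathbf o_{\Psi,b}$ over all cliques into $\mathbf o_b\in\mathbb C^S$, and concatenate the matrices $\mathbf R_{\Psi,b}$ into $\mathbf R_b$. User $k$ then observes $\mathbf R_b\mathbf o_b$ for each $b$.

By (7), the sum $\sum_b\mathbf o_b$ lies in the subspace
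$$\mathcal V_k=\bigoplus_\Psi\operatorname{Im}\mathbf A_\Psi(\mathbf z_k)\subseteq\mathbb C^S.$$
There are $\binom{t+m}{t+1}$ cliques in $\mathcal K$ that do not contain $k$. By Lemma 2, $\mathcal V_k$ has codimension at least
$$c=\frac\rho D\binom{t+m}{t+1},$$
and this number is a multiple of $B$.

A generic $c$-dimensional subspace $\mathcal N\subseteq\mathbb C^S$ meets each of the finitely many $\mathcal V_k$, $k\in\mathcal K$, only in $\mathbf 0$. Write $\mathcal N=\mathcal N_1\oplus\dots\oplus\mathcal N_B$ with $\dim\mathcal N_b=c/B$. Set $n_0=S-c/B$, and let $\mathbf R_b$ be an $n_0\times S$ matrix with kernel $\mathcal N_b$.

Suppose that $\mathbf R_b\mathbf o_b=\mathbf 0$ for every $b$. Then $\mathbf o_b\in\mathcal N_b$, so $\sum_b\mathbf o_b\in\mathcal N\cap\mathcal V_k=\{\mathbf 0\}$. The sum of the $\mathcal N_b$ is direct, so every $\mathbf o_b$ is zero. Hence user $k$ can linearly recover $\mathbf o_1,\dots,\mathbf o_B$ from its outputs.

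For $\Psi\ni k$, the matrix $\mathbf A_\Psi(\mathbf z_k)$ is invertible. The second equation in (7) then gives $\mathbf s_{\Psi,0}$, and the first gives the rest of $\mathbf s_\Psi$. The user obtains its own summand in (4) by subtracting cached packets.

Each stage thus delivers $(t+1)BS$ missing packets in $BS-c$ slots, and the stages together deliver all $K(1-\gamma)F$ missing packets. Since $c/(BS)=m/(BD(t+1+m))$, we obtain (6). ∎

**Remark 1.** For $B=D=1$ the vectors are scalars and $m\le L-1$. Then (6) equals $t+1+m$, which recovers the one-shot DoF. Raising $D$ weakens the nulling at each outside user by a factor $D$, but lets the number of such users grow like $D^\delta$.

### B. Converse for Linear Schemes

**Theorem 2.** *Almost surely,*
$$\mathrm{DoF}^\star\;\le\;t+1+\frac{K}{\lfloor K^{1/\delta}\rfloor}.\tag{8}$$

*Proof.* See Appendix II. ∎

The argument reverses the construction. Any linear scheme defines one matrix that is affine in a user's point, and we take a nonzero minor of the largest possible order. The caches account for $t+1$ packets per column of this minor. Every further delivered packet forces a zero of the minor at some user's point, and a polynomial can have only so many zeros at generic points.

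## IV. Optimizing the Scheme: DoF versus Diversity

We now choose $m$ and $D$ so that the two theorems meet.

**Theorem 3.** *The bounds (1) hold almost surely. In particular, for fixed $L\ge2$, $B\ge1$ and $\gamma\in(0,1)$,*
$$\mathrm{DoF}^\star=K\gamma+\Theta\big(K^{1-1/\delta}\big)\qquad\text{as }K\to\infty.$$

*Proof.* The upper bound follows from (8), because $\lfloor x\rfloor\ge x/2$ for $x\ge1$.

For the lower bound, let $\mu=\min\{t,K-t\}$, $m=\mu-1$ and $D=\lfloor\delta\mu^{1/\delta}\rfloor$. Then $D\ge1$ and $D\ge\delta(\mu^{1/\delta}-1)$, so
$$\binom{\delta+D}{D}=\prod_{i=1}^\delta\Big(1+\frac Di\Big)\ge\Big(1+\frac D\delta\Big)^\delta\ge\mu>m.$$
Thus (3) holds. Using $(1-x)^{-1}\ge1+x$ and $m\le t+1$ in (6), we get
$$\mathrm{DoF}^\star\ge t+1+\frac{m}{2BD}\ge t+\frac{\mu}{2BD}\ge t+\frac{\mu^{1-1/\delta}}{2B\delta}.\qquad∎$$

Antennas and bands enter the exponent only through $B(L-1)$. For example, two antennas on four bands give the same exponent as five antennas on one band. The corollaries below all hold almost surely, and the first identifies when one-shot delivery is optimal.

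**Corollary 1.** *If $\delta=1$ and $t\le K-2$, then $\mathrm{DoF}^\star=t+2$. If $\delta\ge2$, then $\mathrm{DoF}^\star-(t+L)\to\infty$ as $K\to\infty$ with $L$, $B$ and $\gamma$ fixed.*

*Proof.* For $\delta=1$ we have $L=2$ and $B=1$. Theorem 1 with $m=D=1$ and Theorem 2 both give $t+2$. The second claim follows from Theorem 3. ∎

The next corollary quantifies the diversity needed for a multiplicative gain.

**Corollary 2.** *Let $\varepsilon>0$. If $\mathrm{DoF}^\star\ge(1+\varepsilon)t+1$, then*
$$B(L-1)>\frac{\ln K}{\ln\big(1+1/(\varepsilon\gamma)\big)}.$$
*On the other hand, $L=2$ and $B=\lceil\log_2K\rceil$ give $\mathrm{DoF}^\star\ge t+\min\{t,K-t\}/(4B^2)$.*

*Proof.* Under the first hypothesis, (8) gives $\lfloor K^{1/\delta}\rfloor\le1/(\varepsilon\gamma)$, so $K^{1/\delta}<1+1/(\varepsilon\gamma)$. For the second claim, use (1) with $\delta=B$ and $\mu^{1/\delta}\le2$. ∎

A large array can supply a multiplicative gain even on a single band.

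**Corollary 3.** *If $B=1$ and $K-t\le L(L+1)/2$, then*
$$\mathrm{DoF}^\star\ge\frac{2K(t+1)}{K+t+1}.$$

*Proof.* Apply Theorem 1 with $D=2$ and $m=K-t-1$. ∎

With $L=\lceil\sqrt{2K}\rceil$ and $\gamma$ fixed, the ratio of this value to $t+L$ tends to $2/(1+\gamma)$.

## V. Numerical Results

Table I evaluates the bounds for $K=1000$ and $\gamma=1/2$. Lower bounds are rounded down and upper bounds are rounded up. In the last two rows, (8) exceeds the trivial bound $K$.

**Table I.** One-shot DoF and bounds on $\mathrm{DoF}^\star$.

| $L$ | $B$ | One-shot $t+L$ | $(m,D)$ | Theorem 1 | Theorem 2 |
|---|---|---|---|---|---|
| 2 | 1 | 502 | (1, 1) | 502 | 502 |
| 2 | 2 | 502 | (495, 30) | 505.1 | 533.3 |
| 3 | 1 | 503 | (495, 30) | 509.4 | 533.3 |
| 4 | 1 | 504 | (454, 12) | 521.6 | 601 |
| 8 | 1 | 508 | (499, 5) | 556.5 | n/a |
| 32 | 1 | 532 | (499, 2) | 667.5 | n/a |

**Example 1.** Take $L=64$, $B=1$, $K=2600$ and $\gamma=0.2$. Then $K-t=2080=L(L+1)/2$, so Corollary 3 gives at least $868$ DoF, against $584$ for one-shot delivery. The vectors involved are extremely long, so these numbers describe the limits of linear coding rather than a practical design.

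## VI. Conclusions

Applying the clique structure to vectors lets a precoder suppress part of a message at many users at once. For fixed $L$, $B$ and $\gamma$, this attains the optimal order of the DoF in excess of $K\gamma$, namely $K^{1-1/(B(L-1))}$. The law connects the constant excess of one-shot delivery to the linear excess of asymptotic alignment.

The result has limits. The constants in (1) do not match, and the two bounds separate when $\gamma$ approaches $0$ or $1$. Corollary 2 does not decide whether logarithmic diversity suffices for a constant-factor gain. The converse covers complex-linear delivery with uncoded placement, so it says nothing about coded placement or about nonlinear methods such as real interference alignment [20]. Shortening the vectors and carrying the gains to finite SNR are also open.

## Appendix I: Proof of Lemma 1

Write $f=\sum_{j=1}^Jf_j$, with one term for each monomial of degree at most $D$. After padding with constant factors, $f_j=\ell_{j,0}\cdots\ell_{j,D-1}$ for affine functions $\ell_{j,a}$.

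Let $\zeta$ be a primitive $D$-th root of unity, and index the standard basis of $\mathbb C^D$ by $a\in\mathbb Z_D$. Define
$$\mathbf C_j\mathbf e_a=\ell_{j,a}(\mathbf z)\,\mathbf e_{a+1},\qquad\boldsymbol\Omega\,\mathbf e_a=\zeta^a\mathbf e_a.$$
Then $\mathbf C_j^D=f_j\mathbf I$, $\boldsymbol\Omega^D=\mathbf I$ and $\boldsymbol\Omega\mathbf C_j=\zeta\mathbf C_j\boldsymbol\Omega$. The affine matrices
$$\mathbf G_j=\boldsymbol\Omega^{\otimes(j-1)}\otimes\mathbf C_j\otimes\mathbf I^{\otimes(J-j)}$$
therefore satisfy $\mathbf G_j^D=f_j\mathbf I$, and $\mathbf G_j\mathbf G_i=\zeta\mathbf G_i\mathbf G_j$ for $i<j$.

Whenever $\mathbf Y\mathbf X=\zeta\mathbf X\mathbf Y$, the $q$-binomial theorem gives
$$(\mathbf X+\mathbf Y)^D=\sum_{a=0}^D\binom Da_{\!\zeta}\mathbf X^a\mathbf Y^{D-a}=\mathbf X^D+\mathbf Y^D,$$
because the Gaussian binomial coefficients with $0<a<D$ vanish at a primitive $D$-th root of unity. Apply this inductively with $\mathbf X=\mathbf G_1+\dots+\mathbf G_{j-1}$ and $\mathbf Y=\mathbf G_j$. The matrix $\mathbf A=\sum_j\mathbf G_j$ then satisfies $\mathbf A^D=f\mathbf I$. ∎

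## Appendix II: Proof of Theorem 2

Let $q=\lfloor K^{1/\delta}\rfloor$ and $\omega=K/q$. We first prove two lemmas and then average over the demands.

### A. Zeros at Generic Points

We use the following result of Dvir, Kopparty, Saraf and Sudan [17]. If $g$ is a nonzero polynomial of degree at most $r$ in $\delta$ variables, and $X$ is a finite subset of the field, then
$$\sum_{\mathbf z\in X^\delta}\operatorname{mult}(g,\mathbf z)\le r|X|^{\delta-1}.\tag{9}$$

**Lemma 3.** *Almost surely, every nonzero polynomial $g$ on $\mathbb C^\delta$ satisfies $\sum_{k=1}^K\operatorname{mult}(g,\mathbf z_k)\le\omega\deg g$.*

*Proof.* Fix a set $\mathcal Q$ of $q^\delta\le K$ users and an integer $r\ge0$. Fix also nonnegative integers $(\nu_k)_{k\in\mathcal Q}$ whose sum exceeds $rq^{\delta-1}$.

For polynomials of degree at most $r$, the conditions $\operatorname{mult}(g,\mathbf z_k)\ge\nu_k$, $k\in\mathcal Q$, form a homogeneous linear system in the coefficients of $g$. The entries of its matrix are polynomials in the points. When the points form the grid $[q]^\delta$, (9) shows that the matrix has full column rank. Some minor of that order is therefore a nonzero polynomial in the points, so almost surely the system has only the zero solution.

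There are countably many choices of $\mathcal Q$, $r$ and $(\nu_k)$. Hence, almost surely, every nonzero $g$ has total multiplicity at most $q^{\delta-1}\deg g$ on every such $\mathcal Q$. Take $\mathcal Q$ to be the $q^\delta$ users with the largest multiplicities. The total over all users is at most $K/q^\delta$ times the total over $\mathcal Q$, which proves the claim. ∎

The exceptional set in Lemma 3 does not depend on $g$. We fix a channel outside it, so the lemma also applies to polynomials built from a scheme designed for that channel.

### B. From Decodability to Zeros

Fix a linear scheme and a vector of distinct demands. Let $\mathbf w$ list all library packets. By (2), the outputs of user $k$ are $\mathbf E(\mathbf z_k)\mathbf w$, where $\mathbf E(\mathbf z)$ is an affine $n\times NF$ matrix that is the same for all users. We identify packets with columns of $\mathbf E$.

Let $t_i$ be the number of users that cache packet $i$. Let $\mathcal U$ be the set of packets that are requested by some user and not cached by that user. A *basis* of $\mathcal U'\subseteq\mathcal U$ is a maximal subset of its columns that is linearly independent over the field $\mathbb C(\mathbf z)$ of rational functions.

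**Lemma 4.** *For every $\mathcal U'\subseteq\mathcal U$ and every basis $\mathcal B$ of $\mathcal U'$,*
$$|\mathcal U'|\le\sum_{i\in\mathcal B}(t_i+1+\omega).\tag{10}$$

*Proof.* Let $r=|\mathcal B|$. Let $\mathcal D_k\subseteq\mathcal U'$ contain the packets requested by user $k$, and let $\mathcal I_k\subseteq\mathcal U'$ contain those that it neither requests nor caches.

User $k$ decodes each $i\in\mathcal D_k$. So some combination of the rows of $\mathbf E(\mathbf z_k)$ equals $1$ in column $i$ and $0$ in every other column that user $k$ has not cached. Consequently,
$$\operatorname{rank}\mathbf E_{\mathcal D_k\cup\mathcal I_k}(\mathbf z_k)=|\mathcal D_k|+\operatorname{rank}\mathbf E_{\mathcal I_k}(\mathbf z_k).$$
The left side is at most $r$, since evaluation at a point cannot increase the rank. Thus
$$\operatorname{rank}\mathbf E_{\mathcal I_k}(\mathbf z_k)\le r-|\mathcal D_k|.\tag{11}$$
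If $r=0$, this forces $\mathcal U'=\emptyset$, and (10) holds.

Otherwise, choose $r$ rows such that the $r\times r$ submatrix $\mathbf M(\mathbf z)$ on the columns $\mathcal B$ has a nonzero determinant $g(\mathbf z)$. Then $\deg g\le r$. By (11), the columns of $\mathbf M(\mathbf z_k)$ that lie in $\mathcal I_k$ have rank at most $r-|\mathcal D_k|$. Therefore
$$\operatorname{corank}\mathbf M(\mathbf z_k)\ge|\mathcal D_k|-|\mathcal B\setminus\mathcal I_k|.$$

If $\mathbf M(\mathbf z_k)$ has corank $a$, an invertible constant row transformation makes $a$ rows of $\mathbf M(\mathbf z)$ vanish at $\mathbf z_k$. It follows that $\operatorname{mult}(g,\mathbf z_k)\ge a$. Summing over $k$ and using Lemma 3, we obtain
$$\sum_k|\mathcal D_k|\le\sum_k|\mathcal B\setminus\mathcal I_k|+\omega r.$$
The left side equals $|\mathcal U'|$. A packet $i\in\mathcal B$ lies outside $\mathcal I_k$ for exactly $t_i+1$ users, namely its requester and the users that cache it. This gives (10). ∎

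### C. Averaging over the Demands

For $0\le j\le K-1$, let $\mathcal U_j=\{i\in\mathcal U:t_i\le j\}$. Choose nested bases $\mathcal B_0\subseteq\dots\subseteq\mathcal B_{K-1}$ of these sets. Every packet added at step $j$ has $t_i=j$, because the previous basis already spans the packets with smaller $t_i$.

Let $\alpha_j$ and $\beta_j$ count the packets with $t_i=j$ in $\mathcal U$ and in $\mathcal B_{K-1}$, respectively. Lemma 4 gives
$$\sum_{j'\le j}\alpha_{j'}\le\sum_{j'\le j}(j'+1+\omega)\,\beta_{j'},\qquad0\le j\le K-1.$$
Set $\lambda_j=1/(j+1+\omega)$ for $j<K$, and $\lambda_K=0$. Multiply the $j$-th inequality by $\lambda_j-\lambda_{j+1}\ge0$ and sum over $j$ to get
$$\sum_{i\in\mathcal U}\frac1{t_i+1+\omega}\le\sum_j\beta_j=|\mathcal B_{K-1}|\le n.\tag{12}$$

Now draw the demand vector uniformly among those with distinct entries. Packet $i$ belongs to $\mathcal U$ with probability $(K-t_i)/N$, so averaging (12) yields
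$$n\ge\frac1N\sum_{i=1}^{NF}\frac{K-t_i}{t_i+1+\omega}.$$
The function $x\mapsto(K-x)/(x+1+\omega)$ is convex and decreasing on $[0,K]$. By the cache constraint, the average of the $t_i$ is at most $t$. Jensen's inequality then gives
$$n\ge F\,\frac{K-t}{t+1+\omega}.$$
Since $K(1-\gamma)=K-t$, the DoF of the scheme is at most $t+1+\omega$. ∎
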